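\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1]{\medskip\noindent{\bf Proof #1:}}{\hfill$\Box$\medskip}

\newcommand{\cP}{{\cal P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\dfn}{\stackrel{\triangle}{=}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\stackrel{(#1)}{#2}}

\begin{document}

\title{Online Isotonic Regression for Linearly and Partially Ordered Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sequential prediction of labels at $n$ known points, visited in
adversarial order, in competition with the best monotonic function. For
linearly ordered points, we show that the minimax regret is
$(3n/4)^{1/3}+O(n^{1/4}\ln n)$ under squared loss, and
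$\frac32\pi^{2/3}n^{1/3}-\frac7{18}\ln n+O(1)$ under entropic loss. The
previously known upper and lower bounds differed by a factor of order
$(\ln n)^{2/3}$. The proofs resemble a method from universal coding of monotonic
distributions, in which one describes only what falls on each point of a grid
and the known order supplies the rest. We then give a randomized polynomial
time learner whose squared loss regret is within a universal constant factor of
the minimax regret on \emph{every\/} partial order. This solves an open problem
of Kot{\l}owski, Koolen and Malek. Finally, we show that for partial orders
their bound based on the size of a net can exceed the minimax regret by a power
of $n$.

{\bf Index Terms}: isotonic regression, online learning, minimax regret,
normalized maximum likelihood, partial orders, individual sequences.
\end{abstract}

\section{Introduction}
\label{sec:intro}

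In isotonic regression \cite{ayer55}, labels are attached to $n$ ordered points,
and one looks for the nondecreasing function that fits them best. In the online
version, introduced by Kot{\l}owski, Koolen and Malek \cite{kkm16}, the points
are known in advance but the labels are not. An adversary visits the points one
at a time, in an order of its choice, and a learner must predict each label
before seeing it. No statistical assumption is made. The learner is judged by
its \emph{regret\/}, which is its total loss minus that of the best monotonic
function in hindsight. The smallest regret that can be guaranteed is the
\emph{minimax regret\/}.

For a linear order, it was shown in \cite{kkm16} that the minimax regret under
squared loss is at least of order $n^{1/3}$ and at most of order
$n^{1/3}(\ln n)^{2/3}$. The same upper bound was obtained for entropic loss. The
learner applies exponential weights to the net $\cM_K$ of monotonic functions
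with values on a grid of $K+1$ points. Its regret bound is of order
\begin{equation}
\label{eq:net}
 \ln|\cM_K|+\frac{n}{K^2}.
\end{equation}
Two questions remained. The first is the true rate for a linear order. The
second, posed there as the main open problem, is to find an efficient learner
for a partial order, such as the one formed by several features. The net is
still defined in that case, and its size was suggested as the right measure of
complexity. However, summing over it is no longer known to be tractable.

Related work has treated other versions of the problem. In \cite{kkm17}, the
points arrive in random order. Cesa-Bianchi and Lugosi \cite{cl01},
\cite{cl06} gave chaining bounds for logarithmic loss, with monotonic experts
among the examples. Rakhlin and Sridharan \cite{rs14} bounded the regret of
general regression classes by offset Rademacher complexities, through
strategies that are not efficient in general. For logarithmic loss with
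Gaussian densities, Mourtada \cite{mourtada23} expressed the regret of a convex
class by its intrinsic volumes, and characterized it by covering numbers and
local Gaussian widths. The intrinsic volumes relevant to a linear order were
computed by Gao and Vitale \cite{gv01}. To our knowledge, neither of the two
questions has been answered.

This paper answers both. Our approach to linear orders resembles the method by which Shamir
\cite{shamir07} compressed i.i.d.\ sequences whose letter probabilities are
known to be monotonic. The method has two parts. First, since the order of the
parameters is known, it is enough to describe how many of them fall on each
point of a grid. Second, the parameter range is cut into intervals of unequal
lengths, each with its own resolution, so that quantization has only a second
order cost. In \cite{shamir07}, this gives a redundancy of $n^{1/3}$ up to
logarithmic factors.

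Here, the monotonic object is the regression function, and both parts
have analogs that lose nothing to first order. We take as the grid all the
rational numbers, on which the best fit lies exactly. A label sequence is then
determined by what falls on each grid point, and the cost of describing it
factors over the grid. This gives the exact regret for entropic loss. For
squared loss, we cut $[0,1]$ into about $n^{1/4}$ intervals that shrink toward
the endpoints. In each of them, squared loss is a multiple of entropic loss up
to a small error, and the same count applies.

The main contributions are the resulting asymptotics for a linear order,
including the leading constants, and an efficient learner for all partial
orders. The latter needs a different idea, because counting is exactly the step
that becomes hard. We replace the sum over binary sequences by an integral of a
log-concave function, which can be estimated in polynomial time. The function is
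built from Huber's loss \cite{huber64}. Its quadratic center makes the learner
valid for squared loss, and its linear tails make the learner optimal up to a
constant factor.

Several of our tools are classical. Normalized maximum likelihood is due to
Shtarkov \cite{shtarkov87}. The enumeration in Lemma~\ref{lem:count} is that of
Sparre Andersen \cite{sa54}, Bizley \cite{bizley54} and Spitzer
\cite{spitzer56}. Splitting a loss over thresholds goes back to Schervish
\cite{schervish89}, and the conversion of forecasts into predictions is in the
spirit of Vovk's mixability \cite{vovk98}. The lower bound for partial orders
follows the division into covering numbers and local widths in
\cite{mourtada23}, and uses arguments from \cite{rs14} and \cite{yb99}.

The paper is organized as follows. Section~\ref{sec:def} defines the problem.
Section~\ref{sec:lower} derives the count and the lower bounds. Matching
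learners are given in Section~\ref{sec:linear} for linear orders, and in
Section~\ref{sec:partial}, together with examples, for partial orders.

\section{Notation and Definitions}
\label{sec:def}

Let $\cP$ be a set of $n\ge1$ points with a known partial order $\preceq$. Let
$\cM$ be the class of all $f\in[0,1]^{\cP}$ with $f_x\le f_{x'}$ whenever
$x\preceq x'$. In round $t=1,\ldots,n$, the adversary names a point $x_t$ that
has not been visited, the learner predicts $p_t\in[0,1]$, and the adversary
reveals the label $y_{x_t}\in[0,1]$. The \emph{squared\/} and \emph{entropic\/}
losses are
\[
 \ell_2(p,y)\dfn(p-y)^2,\qquad \ell_e(p,y)\dfn-y\ln p-(1-y)\ln(1-p).
\]
The regret under a loss $\ell$ is
\begin{equation}
 \sum_{t=1}^n\ell(p_t,y_{x_t})-\min_{f\in\cM}\sum_{x\in\cP}\ell(f_x,y_x).
\end{equation}
The minimax regrets $R_2(\cP)$ and $R_e(\cP)$ are the infima, over deterministic
learners, of the largest regret over all visiting orders and labels. Both losses
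are convex in $p$, so randomization does not reduce the worst case expected
regret. For a linear order on $n$ points, we write $R_2(n)$ and $R_e(n)$. Norms
without a subscript are Euclidean, and constants in $O(\cdot)$ are universal.
The vector $\epsilon\in\{-1,1\}^{\cP}$ has independent uniform signs. To
\emph{clip\/} a number to an interval is to replace it by the nearest point of
the interval.

It is enough to design learners for binary labels. Indeed, given such a learner,
feed it independent bits $\tilde y_x$ with means $y_x$, and predict the
expectation of its prediction. For both losses, $\ell(p,y)-\ell(f,y)$ is affine
in $y$ and convex in $p$. Hence, the regret against any $f$ on the labels $y$ is
at most the expected regret of the original learner on $\tilde y$.

For a binary vector $y$, let $P_g(y)\dfn\prod_x g_x^{y_x}(1-g_x)^{1-y_x}$. A
scalar subscript stands for a constant $g$. For a binary word $y$ of length $m$
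and $0\le\alpha<\beta\le1$, define
\begin{equation}
 \hat P_{\alpha,\beta}(y)\dfn\max_{\alpha\le g_1\le\cdots\le g_m\le\beta}P_g(y),
 \qquad
 S_m(\alpha,\beta)\dfn\sum_{y\in\{0,1\}^m}\hat P_{\alpha,\beta}(y),
 \qquad S_m\dfn S_m(0,1).
\end{equation}
The \emph{normalized maximum likelihood\/} (NML) distribution is
$\hat P_{\alpha,\beta}/S_m(\alpha,\beta)$.

The \emph{forecaster\/} of a positive distribution $Q$ on $\{0,1\}^{\cP}$
predicts the conditional probability $q_t$ that $y_{x_t}=1$, given the revealed
labels. By the chain rule, its total entropic loss is $-\ln Q(y)$ in every
visiting order. Suppose that $0<\alpha<\beta<1$, and that $Q$ is formed by
maxima and positive linear combinations of functions $P_g$ with
$g\in[\alpha,\beta]^{\cP}$. Changing one label from $0$ to $1$ then multiplies
$Q$ by a factor between $\alpha/(1-\alpha)$ and $\beta/(1-\beta)$. Therefore,
\begin{equation}
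\label{eq:range}
 \alpha\le q_t\le\beta\quad\mbox{for all }t.
\end{equation}

For partial orders, we use a continuous analog of $S_m$. Let
\begin{equation}
\label{eq:huber}
 \rho(z)\dfn\left\{\begin{array}{ll}
  z^2/12,&|z|\le2,\\ (|z|-1)/3,&|z|>2,\end{array}\right.
 \qquad
 \kappa(z)\dfn\frac{e^{-\rho(z)}}{\int e^{-\rho}}.
\end{equation}
The function $\rho$ is convex and continuously differentiable, with
$|\rho'|\le1/3$, and $\rho''\le1/6$ away from $\pm2$. For
$y\in\mathbb{R}^{\cP}$, define
\begin{equation}
\label{eq:W}
 M(y)\dfn\max_{f\in\cM}\prod_{x\in\cP}\kappa(y_x-f_x),\qquad
 W(\cP)\dfn\int M(y)\,dy.
\end{equation}

\section{Lower Bounds}
\label{sec:lower}

We present three lower bounds. The first two concern a linear order, and the
third concerns an arbitrary partial order. All three hold even if the visiting
order is fixed in advance.

\begin{theorem}
\label{thm:ent}
For a linear order, as $n\to\infty$,
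\begin{equation}
\label{eq:ent}
 R_e(n)\ge\ln S_n=\frac32\pi^{2/3}n^{1/3}-\frac7{18}\ln n+O(1).
\end{equation}
\end{theorem}

\begin{theorem}
\label{thm:sq}
For a linear order, as $n\to\infty$,
\begin{equation}
 R_2(n)\ge\left(\frac{3n}{4}\right)^{1/3}-O\left(n^{1/4}\ln n\right).
\end{equation}
\end{theorem}

\begin{theorem}
\label{thm:poset_lb}
For every partial order,
\begin{equation}
 R_2(\cP)\ge\frac1{160}\ln W(\cP).
\end{equation}
\end{theorem}

Theorems~\ref{thm:ent} and~\ref{thm:sq} rest on one count, which will also give
the upper bounds. Call a nonempty binary word a \emph{block\/} if none of its
nonempty prefixes has a smaller mean than the word itself. Every word is, in
exactly one way, a concatenation of blocks with strictly increasing means. These
blocks correspond to the sides of the greatest convex minorant of its partial
sums. Give a block $u$ of mean $\theta$ the \emph{weight\/} $P_\theta(u)$, and
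give a word the product of the weights of its blocks. Let $I_m(\alpha,\beta)$ be
the total weight of the words of length $m$ whose block means all lie in
$[\alpha,\beta]$, with $I_0=1$. Finally, let
\[
 C_m(\alpha,\beta)\dfn\sum_{k:\ \alpha\le k/m\le\beta}
 \binom mk\left(\frac km\right)^k\left(1-\frac km\right)^{m-k}.
\]

\begin{lemma}
\label{lem:count}
For $0\le\alpha<\beta\le1$,
\begin{equation}
\label{eq:IS}
 I_m(\alpha,\beta)\le S_m(\alpha,\beta)\le(m+1)\sum_{l=0}^mI_l(\alpha,\beta),
\end{equation}
and $I_m(0,1)=S_m$. Moreover, for $s>0$,
\begin{equation}
\label{eq:G}
 G(s)\dfn\sum_{m\ge0}I_m(\alpha,\beta)e^{-sm}
 =\exp\left\{\sum_{m\ge1}\frac{C_m(\alpha,\beta)}{m}e^{-sm}\right\}.
\end{equation}
\end{lemma}

\begin{proof}{of Lemma~\ref{lem:count}}
Let $u$ be a block of mean $\theta$, and let $g$ be nondecreasing with values in
$(0,1)$. Then,
\[
 \ln P_g(u)=\sum_i\left[\theta\ln g_i+(1-\theta)\ln(1-g_i)\right]
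 +\sum_i(u_i-\theta)\ln\frac{g_i}{1-g_i}.
\]
The partial sums of $u_i-\theta$ are nonnegative and end at $0$. Summation by
parts thus shows that the second sum is at most $0$. It vanishes for constant
$g$. Over $[\alpha,\beta]$, each term of the first sum is maximized by clipping
$\theta$. Hence, $\hat P_{\alpha,\beta}(y)$ is attained by assigning to each
block its clipped mean. (Values $0$ and $1$ are covered by continuity.)

Write $y=y^-y^0y^+$, where the three parts collect the blocks with means below,
inside and above $[\alpha,\beta]$. Then, $\hat P_{\alpha,\beta}(y)$ is the weight
of $y^0$ times $P_\alpha(y^-)P_\beta(y^+)$. For given lengths of the parts, the
sums over $y^-$ and over $y^+$ are each at most $1$. This proves
\eqref{eq:IS}, and also $I_m(0,1)=S_m$.

Since the order of the blocks is forced, a word is specified by choosing, for
each rational $\theta$, either no block or one block of mean $\theta$. Thus, as
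formal power series,
\begin{equation}
\label{eq:product}
 \sum_mI_m(\alpha,\beta)z^m=\prod_{\theta\in\mathbb{Q}\cap[\alpha,\beta]}B_\theta(z),
 \qquad
 B_\theta(z)\dfn1+\sum_{u\ {\rm block\ of\ mean}\ \theta}P_\theta(u)z^{|u|}.
\end{equation}
Cut a block $u$ after each prefix of mean $\theta$. This splits it into $j(u)$
blocks that cannot be cut further. If $A_\theta$ is the generating function of
such blocks, then $B_\theta=1/(1-A_\theta)$ and
$\ln B_\theta=\sum_jA_\theta^j/j$. So the coefficient of $z^m$ in
$\ln B_\theta$ is the sum of $P_\theta(u)/j(u)$ over the blocks of length $m$
and mean $\theta=k/m$.

Now take any word of length $m$ with $k$ ones. A cyclic shift of it is a block
exactly when the shift starts at a minimum of the centered partial sums. If
there are $j$ such shifts among the $m$, each of them has $j(u)=j$. Summing over
all words and shifts gives $m\sum_u1/j(u)=\binom mk$. The coefficient is
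therefore $\frac1m\binom mk\theta^k(1-\theta)^{m-k}$. Summing over $\theta$
proves \eqref{eq:G}. The series converge for $s>0$ because $C_m\le m+1$.
\end{proof}

The next lemma evaluates \eqref{eq:G}. The one after it relates the two losses
on an interval. They are proved in \ref{ap:est} and \ref{ap:interval}.

\begin{lemma}
\label{lem:est}
Let $\omega\dfn\int_\alpha^\beta[\theta(1-\theta)]^{-1/2}d\theta$ and
$0<s\le1$. Let $N$ be a random integer with
$\Pr(N=m)=I_m(\alpha,\beta)e^{-sm}/G(s)$. Then,
\[
 \ln G(s)=\frac{\omega}{\sqrt{2s}}+O\left(\ln\frac2s\right),\quad
 EN=\frac{\omega}{(2s)^{3/2}}+O\left(\frac1s\right),\quad
 {\rm Var}\,N=O\left(\frac{\omega}{s^{5/2}}+\frac1{s^2}\right).
\]
\end{lemma}

\begin{lemma}
\label{lem:interval}
Let $0\le a<b\le1$, $\delta\dfn b-a$ and
$v\dfn\max_{a\le\theta\le b}\theta(1-\theta)$. There exist an increasing
bijection $\phi$ from $[a,b]$ onto an interval
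$[\alpha,\beta]\subseteq[a,b]\cap(0,1)$, and a function $D$ on $[a,b]$, such
that, for all $p,f\in[a,b]$ and $y\in[0,1]$,
\begin{equation}
\label{eq:transfer}
 \ell_2(p,y)-\ell_2(f,y)=2v\left[\ell_e(\phi(p),y)-\ell_e(\phi(f),y)\right]+D(f)-D(p).
\end{equation}
Furthermore, $D(a)=D(b)=0$, and, with $\omega$ as in Lemma~\ref{lem:est},
\begin{equation}
\label{eq:errors}
 0\le D(p)\le\frac{\delta^3}{v},\qquad
 (\phi(p)-p)^2\le\frac{\delta^3}{v},\qquad
 \left|v^{3/2}\omega-\int_a^b\theta(1-\theta)\,d\theta\right|\le\delta^2.
\end{equation}
\end{lemma}

We now fix the intervals. Let $n$ be large, $J\dfn\lceil n^{1/4}\rceil$, and
\begin{equation}
\label{eq:grid}
 a_j\dfn\sin^2\frac{\pi j}{2J},\qquad j=0,1,\ldots,J.
\end{equation}
Apply Lemma~\ref{lem:interval} to each $[a_{j-1},a_j]$, and mark the resulting
quantities, as well as the function $G$ of $[\alpha_j,\beta_j]$, with the index
$j$. The derivative of $\theta=\sin^2(\tau/2)$ is $\sqrt{\theta(1-\theta)}$, so
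$\delta_j\le\pi\sqrt{v_j}/J$. Also,
$v_j\ge\frac14\sin^2(\pi/J)\ge J^{-2}$. With \eqref{eq:errors}, this gives
\begin{equation}
\label{eq:gridfacts}
 \frac{\delta_j^3}{v_j}=O\left(n^{-3/4}\right),\qquad
 \sum_j\omega_j\le\pi,\qquad
 \sum_jv_j^{3/2}\omega_j=\frac16+O\left(\frac1J\right).
\end{equation}
For a parameter $\lambda$ of order $n^{-2/3}$, let $s_j\dfn\lambda/(2v_j)$.
Then, $2\lambda\le s_j\le1$, and Lemma~\ref{lem:est} yields
\begin{equation}
\label{eq:sumG}
 \sum_j2v_j\ln G_j(s_j)
 =\frac2{\sqrt\lambda}\sum_jv_j^{3/2}\omega_j+O(J\ln n)
 =\frac1{3\sqrt\lambda}+O\left(n^{1/4}\ln n\right).
\end{equation}
The constant in Theorem~\ref{thm:sq} comes from
\begin{equation}
\label{eq:balance}
 \min_{\lambda>0}\left\{\lambda n+\frac1{3\sqrt\lambda}\right\}
 =\left(\frac{3n}4\right)^{1/3},
 \qquad\mbox{attained at }\lambda=(6n)^{-2/3}.
\end{equation}

Theorem~\ref{thm:ent} is proved in \ref{ap:ent}. The other two proofs follow.

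\begin{proof}{of Theorem~\ref{thm:sq}}
Choose lengths $m_1,\ldots,m_J$ with $\sum_jm_j\le n$, and visit the points from
left to right. Draw the labels of the $j$th segment, of length $m_j$, from the
NML distribution of $[\alpha_j,\beta_j]$, independently of the other segments.
Label all remaining points by $1$.

Consider segment $j$, and index its points by $t$. Let $q_t$ be the conditional
mean of $y_t$ given the past. By \eqref{eq:range}, we can define
$\tilde p_t\dfn\phi_j^{-1}(q_t)$. Let $\hat g$ attain
$\hat P_{\alpha_j,\beta_j}$ on the segment, and let
$\hat f_t\dfn\phi_j^{-1}(\hat g_t)$. For every learner,
\begin{eqnarray*}
 E\sum_t\left[\ell_2(p_t,y_t)-\ell_2(\hat f_t,y_t)\right]
 &\step{a}{\ge}&
 E\sum_t\left[\ell_2(\tilde p_t,y_t)-\ell_2(\hat f_t,y_t)\right]-\frac{m_j\delta_j^3}{v_j}\\
 &\step{b}{\ge}&
 2v_jE\sum_t\left[\ell_e(q_t,y_t)-\ell_e(\hat g_t,y_t)\right]-\frac{2m_j\delta_j^3}{v_j}\\
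 &\step{c}{\ge}&
 2v_j\ln I_{m_j}(\alpha_j,\beta_j)-\frac{2m_j\delta_j^3}{v_j}.
\end{eqnarray*}
Step $(a)$ holds because $q_t$ minimizes the conditional expected squared loss,
and $\tilde p_t$ exceeds that minimum by $(\tilde p_t-q_t)^2$, which is bounded
in \eqref{eq:errors}. Step $(b)$ uses \eqref{eq:transfer} and the bound on $D$.
In $(c)$, the sum equals $\ln S_{m_j}(\alpha_j,\beta_j)$ for every label
sequence, and we apply \eqref{eq:IS}.

On segment $j$, $\hat f$ is nondecreasing with values in $[a_{j-1},a_j]$.
Concatenating the segments and appending ones thus gives a member of $\cM$,
which has zero loss on the remaining points. By \eqref{eq:gridfacts},
\begin{equation}
\label{eq:lbsum}
 R_2(n)\ge\sum_j2v_j\ln I_{m_j}(\alpha_j,\beta_j)-O\left(n^{1/4}\right).
\end{equation}

It remains to choose the lengths. Let $n'\dfn n-cn^{11/12}$ for a large constant
$c$, and let $\lambda=(6n')^{-2/3}$. Take independent $N_1,\ldots,N_J$ as in
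Lemma~\ref{lem:est}, with parameters $s_j$. By that lemma and
\eqref{eq:gridfacts},
\[
 \sum_jEN_j=\lambda^{-3/2}\sum_jv_j^{3/2}\omega_j+O\left(\frac J\lambda\right)
 =n'+O\left(n^{11/12}\right),
 \qquad
 \sum_j{\rm Var}\,N_j=O\left(n^{5/3}\right).
\]
For large $n$, the implied constants do not depend on $c$. By Chebyshev's
inequality, $\sum_jN_j$ lies in $[n-2cn^{11/12},n]$ with probability at least
$1/2$. At most $(n+1)^J$ vectors have a sum in this range. One of them, which we
take as $(m_1,\ldots,m_J)$, satisfies
$\prod_j\Pr(N_j=m_j)\ge\frac12(n+1)^{-J}$. Then,
\begin{eqnarray*}
 \sum_j2v_j\ln I_{m_j}(\alpha_j,\beta_j)
 &=&\sum_j2v_j\ln G_j(s_j)+\lambda\sum_jm_j+\sum_j2v_j\ln\Pr(N_j=m_j)\\
 &\ge&\frac1{3\sqrt\lambda}+\lambda n-O\left(n^{1/4}\ln n\right),
\end{eqnarray*}
where we used \eqref{eq:sumG}, $2v_j\le1$ and $\lambda n^{11/12}=O(n^{1/4})$.
Together with \eqref{eq:balance} and \eqref{eq:lbsum}, this proves the theorem.
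\end{proof}

\begin{proof}{of Theorem~\ref{thm:poset_lb}}
Fix a visiting order, and suppose that some learner guarantees regret at most
$R$ in that order. We show that $\ln W(\cP)\le160R$. The adversary can force a
loss of at least $1/4$ on the first label and then repeat that label, so
$R\ge1/4$. Let $r^2\dfn200R$. For $f\in\cM$, write $f'\dfn1/4+f/2$, which is
also in $\cM$.

We first cover $\cM$ by few balls of radius $r$. Draw the labels from $P_{f'}$.
The expected regret against $f'$ is $E\sum_t(p_t-f'_{x_t})^2$, so this sum is at
most $R$. Clipping $p_t$ to $[1/4,3/4]$ only decreases it. Let $Q$ be the
distribution whose successive conditional probabilities are the clipped
predictions. The divergence between Bernoulli distributions with means $u$ and
$q$ is at most $(u-q)^2/[q(1-q)]$. Hence, ${\rm KL}(P_{f'}\|Q)\le16R/3$ for
every $f\in\cM$.

Suppose that $\cM$ contains $L\dfn\lfloor e^{25R}/2\rfloor$ functions with
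pairwise distances at least $r$. Choose one of them uniformly, and draw labels
from its $P_{f'}$. The mutual information between the choice and the labels is
at most $16R/3$. On the other hand,
$\sqrt{uq}+\sqrt{(1-u)(1-q)}\le e^{-(u-q)^2/2}$. So any two of the $L$
distributions have Bhattacharyya coefficient at most $e^{-r^2/8}=e^{-25R}$. By
the union bound, maximum likelihood identifies the choice with error probability
at most $1/2$. Fano's inequality gives
\[
 \frac{16R}3\ge\frac12\ln L-\ln2\ge\frac{25R}2-2\ln2,
\]
which is false for $R\ge1/4$. A maximal $r$-separated subset of $\cM$ therefore
has fewer than $e^{25R}$ elements, and the balls of radius $r$ around them cover
$\cM$.

Next, fix a center $\mu\in\cM$. Let $A\dfn\{f\in\cM:\|f-\mu\|\le r\}$ and
$H(z)\dfn\max_{f\in A}\ip{z}{f-\mu}$. Use the labels $y=\mu'+\epsilon/4$, which
lie in $[0,1]$. The learner's expected loss is at least $n/16$, while the loss
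of $f'$ is $n/16-\frac14\ip{\epsilon}{f-\mu}+\frac14\|f-\mu\|^2$. Consequently,
\begin{equation}
\label{eq:rad}
 EH(\epsilon)\le4R+r^2.
\end{equation}
The function $H$ is convex and $r$-Lipschitz. For such a function of independent
variables in $[-1,1]$, $\Pr(H>EH+t)\le e^{-t^2/(8r^2)}$ for all $t>0$
\cite[Theorem~6.10]{blm13}. Let $Z_x$ be independent with density $\kappa$, and
let $\xi_x\dfn\rho'(Z_x)$. Then,
\begin{eqnarray*}
 \int\max_{f\in A}\prod_x\kappa(y_x-f_x)\,dy
 &\step{a}{=}&
 E\exp\max_{f\in A}\sum_x\left[\rho(Z_x)-\rho(Z_x+\mu_x-f_x)\right]\\
 &\step{b}{\le}&Ee^{H(\xi)}\ \step{c}{\le}\ Ee^{H(\epsilon)/3}\\
 &\step{d}{\le}&
 e^{EH(\epsilon)/3}\left(1+\frac{\sqrt{8\pi}}3\,re^{2r^2/9}\right)
 \ \step{e}{\le}\ e^{135R}.
\end{eqnarray*}
In $(a)$, we substitute $y=\mu+Z$, and $(b)$ is the convexity of $\rho$. Each
$\xi_x$ has mean zero and lies in $[-1/3,1/3]$, so it is a conditional
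expectation of $\epsilon_x/3$. Step $(c)$ is thus Jensen's inequality for the
convex function $e^H$. Step $(d)$ integrates the tail bound. For $(e)$, the
parenthesis is at most $e^{r^2/3}$ because $r^2\ge50$, and we apply
\eqref{eq:rad}. Summing over the cover gives $W(\cP)\le e^{160R}$.
\end{proof}

\section{Upper Bounds for Linear Orders}
\label{sec:linear}

This section gives learners that meet the bounds of Theorems~\ref{thm:ent}
and~\ref{thm:sq} in every visiting order.

\begin{theorem}
\label{thm:linear}
For a linear order on $n\ge2$ points, there exist learners whose regret, for
every visiting order and all labels in $[0,1]$, is at most
\begin{equation}
 \left\{\begin{array}{ll}
  \ln S_n,&\mbox{for entropic loss},\\[1mm]
  (3n/4)^{1/3}+O\left(n^{1/4}\ln n\right),&\mbox{for squared loss}.
 \end{array}\right.
\end{equation}
For binary labels, each prediction takes a polynomial number of arithmetic
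operations and evaluations of elementary functions.
\end{theorem}

\begin{corollary}
\label{cor:linear}
As $n\to\infty$,
\[
 R_2(n)=\left(\frac{3n}4\right)^{1/3}+O\left(n^{1/4}\ln n\right),\qquad
 R_e(n)=\frac32\pi^{2/3}n^{1/3}-\frac7{18}\ln n+O(1).
\]
\end{corollary}

The entropic regret can also be computed exactly. Differentiating \eqref{eq:G}
gives $nS_n=\sum_{m=1}^nC_m(0,1)S_{n-m}$, so that, for example, $S_1=2$ and
$S_2=13/4$.

For squared loss, we run one forecaster for each interval of \eqref{eq:grid}
and add up their outputs. It would be too costly to charge every forecaster for
all $n$ points. We therefore charge it only for the points at which the
competing function lies inside its interval. By monotonicity, these points are
consecutive, and two integers describe them. The same points bear the whole
error of replacing squared loss by entropic loss, because $D$ vanishes at both
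ends of the interval.

\begin{proof}{of Theorem~\ref{thm:linear}}
By Section~\ref{sec:def}, we may assume binary labels. For entropic loss, the
forecaster of $\hat P_{0,1}/S_n$ has regret exactly $\ln S_n$.

For squared loss, we may assume that $n$ is large. Use the intervals of
\eqref{eq:grid} with $\lambda=(6n)^{-2/3}$. List the labels in the linear order
of the points, and let $y_i^k$ denote $(y_i,\ldots,y_k)$. For each $j$, define
\begin{equation}
\label{eq:Qj}
 Q_j(y)\dfn\frac1{Z_j}\sum_{i,m\ge0:\ i+m\le n}e^{-s_jm}\,
 P_{\alpha_j}\left(y_1^i\right)\hat P_{\alpha_j,\beta_j}\left(y_{i+1}^{i+m}\right)
 P_{\beta_j}\left(y_{i+m+1}^n\right),
\end{equation}
where $Z_j$ normalizes. By \eqref{eq:IS}, and since $e^{-s_jm}\le e^{-s_jl}$ for
$l\le m$,
\begin{equation}
\label{eq:Zj}
 Z_j\le(n+1)\sum_{m=0}^ne^{-s_jm}S_m(\alpha_j,\beta_j)\le(n+1)^3G_j(s_j).
\end{equation}
Let $q_{t,j}$ be the forecast of $Q_j$ in round $t$. By \eqref{eq:range},
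$p_{t,j}\dfn\phi_j^{-1}(q_{t,j})$ is defined and lies in $[a_{j-1},a_j]$. The
learner predicts
\begin{equation}
 p_t\dfn\sum_{j=1}^J\left(p_{t,j}-a_{j-1}\right)\in[0,1].
\end{equation}

Fix $f\in\cM$, and let $f^{(j)}$ be $f$ clipped to $[a_{j-1},a_j]$. We claim
that, for every point $x$ and label $y$,
\begin{equation}
\label{eq:layers}
 \ell_2(p_t,y)-\ell_2(f_x,y)\le
 \sum_j\left[\ell_2(p_{t,j},y)-\ell_2\left(f_x^{(j)},y\right)\right].
\end{equation}
Write each difference of losses as an integral of $2(\theta-y)$ with respect to
$\theta$. Up to finitely many points, the intervals $[a_{j-1},f_x^{(j)}]$
partition $[0,f_x]$. The intervals $[a_{j-1},p_{t,j}]$ have disjoint interiors
and total length $p_t$. Since the integrand is increasing, its integral over
their union is at least its integral over $[0,p_t]$. Subtracting the two
statements proves \eqref{eq:layers}.

Let $m_j$ be the number of points with $a_{j-1}<f_x<a_j$, so that
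$\sum_jm_j\le n$. The function $g\dfn\phi_j(f^{(j)})$ is nondecreasing. It equals
$\alpha_j$ before these $m_j$ points and $\beta_j$ after them. One term of
\eqref{eq:Qj} therefore gives $Q_j(y)\ge e^{-s_jm_j}P_g(y)/Z_j$. The regret
against $f$ satisfies
\begin{eqnarray*}
 \sum_t\left[\ell_2(p_t,y_{x_t})-\ell_2(f_{x_t},y_{x_t})\right]
 &\step{a}{\le}&
 \sum_j\left\{2v_j\left(s_jm_j+\ln Z_j\right)
 +\sum_t\left[D_j\left(f^{(j)}_{x_t}\right)-D_j(p_{t,j})\right]\right\}\\
 &\step{b}{\le}&
 \lambda n+\sum_j2v_j\ln G_j(s_j)+O(J\ln n)+\sum_j\frac{m_j\delta_j^3}{v_j}\\
 &\step{c}{\le}&
 \left(\frac{3n}4\right)^{1/3}+O\left(n^{1/4}\ln n\right).
\end{eqnarray*}
Step $(a)$ combines \eqref{eq:layers} and \eqref{eq:transfer} with the fact that
forecaster $j$ has total entropic loss $-\ln Q_j(y)$. Step $(b)$ uses
$2v_js_j=\lambda$ and \eqref{eq:Zj}. It also uses that $D_j\ge0$, and that
$D_j(f_x^{(j)})$ vanishes outside $m_j$ points. Step $(c)$ follows from
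\eqref{eq:gridfacts}--\eqref{eq:balance}.

To compute a forecast, it suffices to sum $\hat P_{\alpha,\beta}$ over all
completions of a partly revealed word. For every range of positions and every
number of ones, count the blocks that agree with the revealed labels. This
counts lattice paths that stay on one side of a line, and is done by a recursion
on the position and the height. Multiply each count by the likelihood of such a
block under its clipped mean. A second recursion, on the end position and the
mean of the last block, sums over concatenations with increasing means. Both
recursions have polynomially many states, and \eqref{eq:Qj} has $O(n^2)$ terms.
\end{proof}

\section{Upper Bounds for Partial Orders}
\label{sec:partial}

For a general partial order, the best fit no longer splits as in
\eqref{eq:product}. The function $M$ of \eqref{eq:W}, however, is log-concave
for every order. We show that its conditional densities give a learner that
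meets Theorem~\ref{thm:poset_lb} up to a constant factor, and then turn to two
examples.

\subsection{Upper Bounds}

\begin{theorem}
\label{thm:poset_ub}
For every partial order, $R_2(\cP)\le12\ln W(\cP)$. Moreover, there exists a
randomized learner which, given $\cP$ and $\eta\in(0,1)$, runs in time
polynomial in $n$ and $\ln(1/\eta)$, and which, against any adaptive adversary,
has squared loss regret at most $12\ln W(\cP)+1/4$ with probability at least
$1-\eta$.
\end{theorem}

\begin{corollary}
\label{cor:poset}
For every partial order,
\[
 \frac1{160}\ln W(\cP)\le R_2(\cP)\le12\ln W(\cP),
\]
and the polynomial time learner has regret at most $2000R_2(\cP)$ with
probability at least $1-\eta$.
\end{corollary}

Corollary~\ref{cor:poset} follows from Theorems~\ref{thm:poset_lb}
and~\ref{thm:poset_ub}, since $R_2(\cP)\ge1/4$. The lower bound holds for any
fixed visiting order, so the adversary gains at most a constant factor by
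choosing the order. The two regret bounds use only that $\cM$ is a closed convex
subset of $[0,1]^{\cP}$ that contains the constants. They remain true, for
example, if a Lipschitz constraint is added.

\begin{proof}{of Theorem~\ref{thm:poset_ub}}
Under the density $M/W(\cP)$, let $q_t(\cdot)$ be the conditional density of the
label of $x_t$, given the revealed labels. The learner predicts
\begin{equation}
\label{eq:pred}
 p_t\dfn\frac12+6\ln\frac{q_t(1)}{q_t(0)}.
\end{equation}
For $c\in[0,1]$, we have $\kappa(1-c)/\kappa(-c)=e^{(2c-1)/12}$. Maxima and
integrals preserve bounds on this ratio, so $p_t\in[0,1]$. The main step is to
show that
\begin{equation}
\label{eq:dominate}
 q_t(z)\le\kappa(z-p_t)\qquad\mbox{for all }z\in[0,1].
\end{equation}

Write $p=p_t$ and $\Gamma(z)\dfn\ln[q_t(z)/\kappa(z-p)]$. By \eqref{eq:pred},
$\Gamma(0)=\Gamma(1)$. Denote this common value by $\gamma$. The function
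$e^{\Gamma}$ is an integral, over the other unrevealed labels, of maxima of
positive multiples of the functions $e^{h_c}$, where
\[
 h_c(z)\dfn\rho(z-p)-\rho(z-c),\qquad c\in[0,1].
\]
Each $h_c$ is convex on $[p-2,p+2]$, because $\rho(z-p)$ has the largest
possible second derivative there. It is nondecreasing for $z\ge p+2$, because
$\rho(z-p)$ has the largest possible slope there. In the same way, it is
nonincreasing for $z\le p-2$. Maxima and integrals preserve log-convexity and
monotonicity, so $\Gamma$ has the same three properties.

Let $Z$ have density $\kappa$, and let $Z'$ be $Z$ clipped to $[-2,2]$. The
integral of $e^{-\rho}$ is at most $4$ over $[-2,2]$, and equals $6e^{-1/3}>4$
over the complement. Hence, $\Pr(|Z|\ge2)\ge1/2$, and $\zeta\dfn E|Z'|$ lies in
$[1,2]$. Now,
\[
 0\ \step{a}{=}\ \ln Ee^{\Gamma(p+Z)}
 \ \step{b}{\ge}\ E\Gamma(p+Z')
 \ \step{c}{\ge}\ \frac{\Gamma(p+\zeta)+\Gamma(p-\zeta)}2
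 \ \step{d}{\ge}\ \gamma.
\]
Step $(a)$ says that $q_t$ integrates to $1$. Step $(b)$ uses Jensen's
inequality and the monotonicity of $\Gamma$ outside $[p-2,p+2]$. Step $(c)$ is
Jensen's inequality conditioned on the sign of $Z'$. For $(d)$, note that
$p-\zeta\le0$ and $p+\zeta\ge1$, and that a convex function equal to $\gamma$ at
$0$ and $1$ is at least $\gamma$ outside $(0,1)$. Thus $\gamma\le0$. Convexity
gives $\Gamma\le0$ on $[0,1]$, which is \eqref{eq:dominate}.

By the chain rule, in any visiting order,
\[
 \prod_t\kappa(y_{x_t}-p_t)\ge\prod_tq_t(y_{x_t})
 =\frac1{W(\cP)}\max_{f\in\cM}\prod_x\kappa(y_x-f_x).
\]
All arguments of $\kappa$ here lie in $[-1,1]$, where $\rho(z)=z^2/12$. Taking
logarithms shows that the regret is at most $12\ln W(\cP)$.

It remains to compute \eqref{eq:pred}. The ratio in it is a ratio of two
integrals of $M$ over the other unrevealed labels. Up to an additive constant,
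$-\ln M(y)$ equals $\min_{f\in\cM}\sum_x\rho(y_x-f_x)$. This partial minimum of a
jointly convex function is convex in $y$, and is $\sqrt n$-Lipschitz. It is the
value of a convex program with $O(n^2)$ linear constraints, so any prescribed
polynomial number of its bits can be computed in polynomial time. It also
differs from $\|y\|_1/3$ by at most $n$. Restricting the unrevealed labels to
$[-c_0n,c_0n]$ therefore changes each integral by a relative amount of at most
$ne^{(2-c_0/3)n}$, which is negligible for a large constant $c_0$.

We use the following result of Applegate and Kannan \cite{ak91} (see
\cite{lv06} for faster algorithms). Let $F$ be log-concave on $[-B,B]^d$, given
by an evaluation oracle, with $\ln F$ being $L$-Lipschitz. Then, its integral
can be estimated within a factor $1\pm\varepsilon$, with probability at least
$1-\eta'$, in randomized time polynomial in $d$, $B$, $L$, $1/\varepsilon$ and
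$\ln(1/\eta')$.

Apply this to both integrals with fresh random bits in each round, with
$\eta'=\eta/(2n)$ and with $\varepsilon$ a small multiple of $1/n$. Clip the
resulting prediction to $[0,1]$. With probability at least $1-\eta$, every
prediction is within $1/(8n)$ of \eqref{eq:pred}. The densities $q_t$ depend
only on the points and labels revealed so far, so errors do not propagate. The
total loss increases by at most $n\cdot2/(8n)=1/4$.
\end{proof}

\subsection{Examples}

The learner of Theorem~\ref{thm:poset_ub} needs no estimate of the minimax
regret. Any upper bound on $R_2(\cP)$, efficient or not, becomes a guarantee for
it through Corollary~\ref{cor:poset}. We give two such bounds.

\subsubsection{Orders of Given Width}

Suppose that the largest antichain of $\cP$ has $w$ points. By Dilworth's
theorem, $\cP$ is a union of $w$ disjoint chains, of lengths $n_1,\ldots,n_w$.
Running a separate learner on each chain gives $R_2(\cP)\le\sum_iR_2(n_i)$.
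Equality holds if different chains are incomparable, since the adversary can
then play them one after another. By Corollary~\ref{cor:linear},
$R_2(m)=(3m/4)^{1/3}+O(m^{0.3})$. Concavity of the two powers gives the
following.

\begin{corollary}
As $n/w\to\infty$, every order of width $w$ satisfies
\[
 R_2(\cP)\le(1+o(1))\left(\frac{3w^2n}{4}\right)^{1/3},
\]
with equality for $w$ mutually incomparable chains of equal length.
\end{corollary}

\subsubsection{Layered Orders}

Let $n=w^2$. Arrange the points in $w$ layers of $w$ mutually incomparable
points, and place every point of a layer below every point of the next one. Let
$\cM_K$ consist of the members of $\cM$ with values in $\{0,1/K,\ldots,1\}$. For
$i\le\min(K,w)$, the points of layer $i$ can take the values $(i-1)/K$ and $i/K$
freely. Hence, $\ln|\cM_K|\ge w\min(K,w)\ln2$, and \eqref{eq:net} is at least of
order $n^{2/3}$ for every $K$.

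The minimax regret is much smaller. We use a standard potential argument of
Cover \cite{cover65} (see also \cite{cs11}). With $d_{x_t}\dfn2(p_t-y_{x_t})$,
the regret against $f$ is at most $\sum_td_{x_t}(p_t-f_{x_t})$. Define the
potential
\[
 E\max_{f\in\cM}\Big\{-\sum_{x\ {\rm visited}}d_xf_x
 +2\sum_{x\ {\rm not\ visited}}\epsilon_xf_x\Big\}.
\]
Let $\Phi(d)$ be its value after the current round if $d_{x_t}=d$. This is
convex in $d$, with slopes in $[-1,0]$. Predict $p_t=[\Phi(-2)-\Phi(2)]/4$. Then,
for all $|d|\le2$, $dp_t+\Phi(d)$ is at most $[\Phi(-2)+\Phi(2)]/2$, which is
the potential before the round. Summing over the rounds gives
$R_2(\cP)\le2E\max_{f\in\cM}\ip{\epsilon}{f}$.

The last maximum is attained at the indicator of an upper set. Such a set
consists of some top layers and part of one more layer. By Doob's inequality,
the expected maximum is at most $w+2\sqrt n=3\sqrt n$. Conversely, the adversary
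can force a loss of $1/4$ at each point of the bottom layer with binary labels,
and label all other points by $1$. The best monotonic function then has no loss.

\begin{corollary}
For the layered order, $\sqrt n/4\le R_2(\cP)\le6\sqrt n$, whereas the minimum
of \eqref{eq:net} over $K$ is at least of order $n^{2/3}$.
\end{corollary}

\section{Summary and Conclusions}

We determined the minimax regret of online isotonic regression on a linear
order, including its leading constant, for both squared and entropic loss. The
factor $(\ln n)^{2/3}$ in the earlier upper bounds is unnecessary. Both
constants come from one count, in which monotonicity lets the description of a
label sequence factor over a grid of values. For squared loss on an arbitrary
partial order, we characterized the minimax regret up to a universal constant
factor, and attained it in randomized polynomial time. An example showed that
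the size of a uniform net does not give such a characterization. We did not
optimize the constant factor or the degree of the polynomial for partial orders,
and we do not obtain an efficient learner for entropic loss on such orders.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}

\section{--~~ Proof of Lemma~\ref{lem:est}}
\label{ap:est}

Let $h(u)\dfn\sqrt{m/[2\pi u(m-u)]}$ for $0<u<m$. This function is monotonic on
each half of its domain, and $h(u)\le\min(u,m-u)^{-1/2}$. By Stirling's formula,
the term of $C_m$ with index $0<k<m$ equals
$h(k)[1+O(1/k+1/(m-k))]$. The errors add up to $O(1)$, and the terms with $k=0$
and $k=m$ equal $1$. Replacing the sum of $h$ by its integral over
$[m\alpha,m\beta]$ costs another $O(1)$. Thus, uniformly in $\alpha$ and
$\beta$,
\[
 C_m(\alpha,\beta)=\omega\sqrt{\frac m{2\pi}}+O(1).
\]
By \eqref{eq:G} and its first two derivatives,
\[
 \ln G(s)=\sum_m\frac{C_m}me^{-sm},\qquad
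 EN=\sum_mC_me^{-sm},\qquad
 {\rm Var}\,N=\sum_mmC_me^{-sm}.
\]
Comparison with integrals gives
\[
 \sum_m\frac{e^{-sm}}{\sqrt m}=\sqrt{\frac\pi s}+O(1),\quad
 \sum_m\sqrt m\,e^{-sm}=\frac{\sqrt\pi}{2s^{3/2}}+O\left(s^{-1/2}\right),\quad
 \sum_mm^{3/2}e^{-sm}=O\left(s^{-5/2}\right).
\]
The $O(1)$ error in $C_m$ contributes $O(\ln(2/s))$, $O(1/s)$ and $O(1/s^2)$,
respectively. Since $\omega\le\pi$, the three estimates follow.
\hfill$\Box$

\section{--~~ Proof of Lemma~\ref{lem:interval}}
\label{ap:interval}

Let $\phi(u)\dfn1/(1+e^{-c-u/v})$. As $c$ ranges over the real line,
$\int_a^b\phi$ takes every value in $(0,\delta)$. Choose $c$ such that
$\int_a^b[\phi(u)-u]\,du=0$. Then, $\phi(u_0)=u_0$ for some $u_0\in(a,b)$. We
have $\phi'=\phi(1-\phi)/v$, which is positive, and is at most $1$ as long as
$\phi\in[a,b]$. Starting from $u_0$, the function $\phi$ therefore cannot reach
either endpoint of $[a,b]$ before $u$ does. So $\phi$ maps $[a,b]$ into itself.
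Since $\theta(1-\theta)$ is $1$-Lipschitz, $1-\delta/v\le\phi'\le1$ on $[a,b]$.

Define $D(u)\dfn2\int_a^u[\phi(z)-z]\,dz$. The derivative of
$2v\,\ell_e(\phi(u),y)$ with respect to $u$ is $2[\phi(u)-y]$, and that of
$\ell_2(u,y)$ is $2(u-y)$. Their difference is $D'(u)$, which proves
\eqref{eq:transfer}. By the choice of $c$, $D(a)=D(b)=0$. Also,
$-2\delta/v\le D''\le0$. Hence, $0\le D\le\delta^3/(4v)$.

Next, $|\phi(p)-p|\le\delta$, because both numbers lie in $[a,b]$. Integrating
$\phi'-1$ from $u_0$ gives $|\phi(p)-p|\le\delta^2/v$. The product of the two
bounds is the second claim of \eqref{eq:errors}.

Finally, the substitution $\theta=\phi(u)$ gives
\[
 v^{3/2}\omega=\int_a^b\sqrt{v\,\phi(u)(1-\phi(u))}\,du.
\]
Both this integrand and $u(1-u)$ lie in $[v-\delta,v]$. This proves the third
claim.
\hfill$\Box$

\section{--~~ Proof of Theorem~\ref{thm:ent}}
\label{ap:ent}

In a fixed visiting order, the predictions of a learner define a distribution
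$Q$ on $\{0,1\}^n$, and its total entropic loss is $-\ln Q(y)$. Some $y$
satisfies $Q(y)\le\hat P_{0,1}(y)/S_n$. Hence, $R_e(n)\ge\ln S_n$.

To evaluate $S_n$, apply Lemmas~\ref{lem:count} and~\ref{lem:est} with
$[\alpha,\beta]=[0,1]$, so that $\omega=\pi$ and $I_m=S_m$. The number
$C_m=C_m(0,1)$ is the NML normalizer of the Bernoulli family. It is known
\cite{szpankowski98} that $C_m=\sqrt{\pi m/2}+2/3+O(m^{-1/2})$. Therefore,
\[
 \ln G(s)=\frac\pi{\sqrt{2s}}+\frac23\ln\frac1s+O(1).
\]
Choose $s$ such that $EN=n$. By Lemma~\ref{lem:est},
$s=\frac12(\pi/n)^{2/3}[1+O(n^{-1/3})]$. Consequently,
\begin{equation}
\label{eq:saddle}
 \ln S_n=\ln G(s)+sn+\ln\Pr(N=n)
 =\frac32\pi^{2/3}n^{1/3}+\frac49\ln n+\ln\Pr(N=n)+O(1).
\end{equation}

Let $c_m\dfn C_me^{-sm}/m$. By \eqref{eq:G}, the characteristic function of
$N-n$ is
\[
 \chi(\tau)=\exp\Big\{\sum_mc_m\left(e^{im\tau}-1-im\tau\right)\Big\}.
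\]
The variance $V\dfn\sum_mm^2c_m$ is of exact order $s^{-5/2}$, and
$\sum_mm^3c_m=O(s^{-7/2})$. For $|\tau|\le s^{6/5}$, it follows that
$\chi(\tau)=\exp\{-V\tau^2/2+O(s^{1/10})\}$. Moreover, $Vs^{12/5}\to\infty$. So
the integral of $\chi$ over this range is $(1+o(1))\sqrt{2\pi/V}$.

For $s^{6/5}<|\tau|\le\pi$, keep only the terms with
$m\le L\dfn\lfloor1/s\rfloor$, for which $c_m$ is at least of order $\sqrt s$.
The sum $\sum_{m\le L}(1-\cos m\tau)$ is at least of order
$L\min(1,L^2\tau^2)$. Hence, $-\ln|\chi(\tau)|$ is at least of order
$s^{-1/10}$, and this range contributes $o(V^{-1/2})$.

Fourier inversion now gives $\Pr(N=n)=(1+o(1))/\sqrt{2\pi V}$, whose logarithm
is $-\frac56\ln n+O(1)$. Substituting in \eqref{eq:saddle} proves
\eqref{eq:ent}.
\hfill$\Box$

\end{document}
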